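\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\triv}{\mathrm{triv}}

\begin{document}

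\title[The refined analytic torsion and a reflection]
{The refined analytic torsion and a reflection across the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Lee defined the refined analytic torsion of an odd dimensional manifold with boundary by means of two nonlocal boundary conditions for the odd signature operator. We give a short proof of their theorem that this torsion is well defined and does not depend on the Agmon angle or on the metric in the interior. Each boundary condition expresses invariance under a reflection which commutes with the differential and the chirality operator. The boundary analysis therefore reduces to interior elliptic regularity. A resolvent identity replaces the heat parametrix, and one trace identity gives the variation of the whole graded determinant.
\end{abstract}

\maketitle

\section{Introduction}

M. Braverman and T. Kappeler (\cite{BK1}, \cite{BK2}) attached to a flat vector bundle over a closed oriented manifold of odd dimension an element of the determinant line of its cohomology, the refined analytic torsion. It is a counterpart of the torsion of V. Turaev (\cite{Tu}), and it combines the Ray--Singer torsion (\cite{RS}) with the eta invariant of the odd signature operator $\B=\Gamma\nabla+\nabla\Gamma$. On a manifold with boundary one needs a boundary condition which suits both. R.-T. Huang and Y. Lee (\cite{HL}) found two such conditions, $\tP_0$ and $\tP_1$.

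Let $(M,g)$ be a compact oriented Riemannian manifold of odd dimension, with $g$ a product near the boundary $Y$. Let $(E,\nabla)$ be a flat bundle of rank $n$ which is unitary over $Y$. It need not be unitary over $M$, nor acyclic. Each of the two conditions cuts out a subcomplex $C$ of the de Rham complex. The main result of \cite{HL} (Theorem 5.9 there, with Theorem 4.11 as its acyclic case) is that
\[
\rho_{\an}=\Det_{\gr,\theta}\big(\B_{\even}^{(\lambda,\infty)}\big)\cdot\rho_{[0,\lambda]}\cdot e^{\frac{\pi i}{2}\,n\,\eta_{\triv}(0)}\ \in\ \Det H^\bullet(C)
\]
is well defined and is independent of the spectral cut $\lambda$, of the Agmon angle $\theta$ and of the metric in the interior of $M$. Our purpose is to give a simpler proof of this result (Theorem \ref{T:main}). We include the well-posedness of the boundary conditions (Lemma \ref{L:wp}) and the regularity of the zeta and eta functions at $s=0$ (Lemma \ref{L:reg}).

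The proof has three steps. First, the boundary condition says that a form extends across $Y$ as a fixed point of a nonlocal reflection $R$, and $R$ commutes with $\nabla$ and $\Gamma$. Boundary regularity, the spectral properties of $\B$ and the fact that $C$ is a complex then need no theory of elliptic boundary problems. Second, a resolvent identity shows that localized zeta and eta functions differ by entire functions from those of self-adjoint models. Thus we construct no heat kernel for the non-self-adjoint problem. Third, the graded determinant is a superdeterminant of $D=\Gamma\nabla-\nabla\Gamma$. Under a trace, the variations of $\B$ and $D$ are $\alpha D$ and $\alpha\B$, where $\alpha=\dot\Gamma\Gamma$. This one computation replaces three arguments of \cite{HL}: the evaluation of the zeta functions at $0$, the variation of the Ray--Singer term, for which \cite{HL} refers to \cite{BK1} and \cite{BK2}, and the variation of the eta invariant modulo $\mathbb Z$.

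Besides textbook functional analysis and elliptic theory without boundary, the proof quotes two facts, both of which are also used in \cite{HL}. They are the heat expansion of the untwisted operator on a closed manifold (Subsection \ref{S:reg}) and an identity of finite dimensional linear algebra, (\ref{E:BK}). We use no result of \cite{HL}, and we do not use the invariance theorem for closed manifolds.

One point in the statement needs care. The boundary conditions depend on a Lagrangian subspace $\K$ of the harmonic forms on $Y$. We allow every graded Lagrangian subspace, and one always exists. A particular subspace is selected in \cite{HL}. Our theorem applies to it whenever it is Lagrangian, as the construction there requires, but for a non-parallel Hermitian metric it can fail to be so (Subsection \ref{S:K}).

Section 2 introduces the reflection, and Section 3 treats the zeta and eta functions. In Section 4 we define the graded determinant and differentiate it. Section 5 adds the finite dimensional factor and completes the proof.

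We close with related work. The definitions are those of \cite{BK2} and \cite{HL}. From \cite{HL} we also keep the use of the double and a cylinder as models, the splitting into Dirichlet and Neumann modes on the cylinder, and the local comparison with the trivial bundle. The reflection is a form of the method of images. Nonlocal conditions modelled on the transmission condition were studied by J. Br\"uning and M. Lesch (\cite{BL}), whose deformation method is applied to the present conditions in \cite{HL1} and \cite{HL2}. What we add is that here the reflection is a symmetry of the complex together with its chirality operator. Nested cut-off functions are a standard device, and a reduction to a closed manifold and a finite cylinder occurs in the work of U. Bunke (\cite{Bu}). Our variation argument descends from \cite{RS}, and Lemma \ref{L:small} is the finite dimensional part of the argument of \cite{BK2}. Related boundary conditions for the curl operator appear in \cite{HKT}. A different refined torsion for manifolds with boundary is due to B. Vertman (\cite{Ve}).

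\section{The boundary conditions and the reflection}

\subsection{The odd signature operator and the boundary conditions}\label{S:setup}

Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $m=2r-1$. Its boundary $Y$ may be empty or disconnected, and $g$ is a product on a collar $N=[0,\epsilon)\times Y$. Let $(E,\nabla)$ be a flat complex vector bundle of rank $n$. Parallel transport in the normal variable $u$ identifies it over $N$ with the pull-back of $(E|_Y,\nabla^Y)$. As in \cite{HL} we make the following assumption.

\medskip
\noindent{\bf Assumption A.} The bundle $E|_Y$ carries a parallel Hermitian metric.
\medskip

We fix such a metric and extend it to a Hermitian metric $h$ on $E$ which is constant in $u$ on $N$. On $q$-forms put $\Gamma=i^r(-1)^{q(q+1)/2}\ast$. Then $\Gamma^2=1$, and the odd signature operator is $\B=\Gamma\nabla+\nabla\Gamma$. It commutes with $\nabla$ and $\Gamma$, and $\B^2$ preserves degrees.

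On $N$ we write $\omega=\omega_1+du\wedge\omega_2$ as a pair $(\omega_1,\omega_2)$ of forms on $Y$ depending on $u$, and we denote its value at $u=0$ by $\omega|_Y$. Let $\gamma=i^r(-1)^{(p+1)(p+2)/2}\ast_Y$ on $p$-forms on $Y$. It is unitary, $\gamma^2=-1$, and
\begin{equation}\label{E:collar}
\nabla(\omega_1,\omega_2)=(\nabla^Y\omega_1,\ \partial_u\omega_1-\nabla^Y\omega_2),\qquad
\Gamma(\omega_1,\omega_2)=(\gamma\omega_2,-\gamma\omega_1).
\end{equation}
Hence, with $\Delta_Y$ the Hodge Laplacian of $E|_Y$,
\begin{equation}\label{E:B}
\B=\gamma(\partial_u+\A),\qquad
\A=-\begin{pmatrix}0&1\\1&0\end{pmatrix}\big(\nabla^Y+(\nabla^Y)^*\big),\qquad
\B^2=-\partial_u^2+\Delta_Y .
\end{equation}

We have the Hodge decomposition $\Omega^\bullet(Y,E)=\im\nabla^Y\oplus\HH\oplus\im(\nabla^Y)^*$. Fix a graded subspace $\K\subset\HH$ which is \emph{Lagrangian}, meaning that $\gamma\K$ is its orthogonal complement in $\HH$. Let $\PP_-$ be the orthogonal projection onto $\im\nabla^Y\oplus\K$, and let $\PP_+=1-\PP_-$. These are called $\PP_{-,\mathcal L_0}$ and $\PP_{+,\mathcal L_1}$ in \cite{HL}. They are classical pseudodifferential operators of order $0$, since $\PP_-$ differs from $\nabla^Y(\nabla^Y)^*\Delta_Y^{-1}$ by a smoothing operator.

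\begin{definition}
Fix $j\in\{0,1\}$. For a $q$-form $\omega$, the projection $\tP=\tP_j$ acts on both components of $\omega|_Y$ by $\PP_-$ if $q+j$ is even, and by $\PP_+$ if $q+j$ is odd. We put
\begin{align*}
\DD&=\{\omega\in H^1(M,\Lambda^\bullet T^*M\otimes E)\mid \tP(\omega|_Y)=0\},\\
C&=\{\omega\in\Omega^\bullet(M,E)\mid \tP((\B^l\omega)|_Y)=0\ \text{ for all } l\ge0\},
\end{align*}
and regard $\B$ as an operator in $L^2$ with domain $\DD$.
\end{definition}

\subsection{The reflection and well-posedness}

Define a unitary involution by
\[
\sigma=(-1)^{p+j}(\PP_+-\PP_-)\qquad\text{on }\Omega^p(Y,E).
\]
On a cylinder over $Y$ we let it act on both components, for each $u$. On $(-\epsilon,\epsilon)\times Y$ let $\kappa(u,y)=(-u,y)$, and put $R=\sigma\kappa^*$.

\begin{lemma}\label{L:R}
The involution $\sigma$ commutes with $\nabla$ and anticommutes with $\Gamma$. The unitary involution $R$ preserves degrees and commutes with $\nabla$ and $\Gamma$. It is given by
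\[
(R\omega)(u)=S\omega(-u),\qquad S=1-2\tP,
\]
and $S$ anticommutes with $\gamma$ and $\A$.
\end{lemma}

\begin{proof}
Since $\nabla^Y\PP_-=0$ and $\PP_+\nabla^Y=0$, the operator $\PP_+-\PP_-$ anticommutes with $\nabla^Y$. So $\sigma$ commutes with $\nabla^Y$. Since $\gamma$ exchanges the ranges of $\PP_\pm$ and preserves the parity of $p$, it anticommutes with $\sigma$. The first claim now follows from (\ref{E:collar}). The map $\kappa$ is an isometry reversing the orientation, so $\kappa^*$ also commutes with $\nabla$ and anticommutes with $\Gamma$. Hence $R$ commutes with both. On $q$-forms
\[
(R\omega)(u)=(\sigma\omega_1(-u),-\sigma\omega_2(-u))=(-1)^{q+j}(\PP_+-\PP_-)\,\omega(-u)=S\omega(-u).
\]
Finally, $R\B=\B R$ and (\ref{E:B}) give $S\gamma=-\gamma S$ and $S\gamma\A=\gamma\A S$.
\end{proof}

For $\xi\in T^*Y$, $\xi\ne0$, let $N_\pm$ be the positive and negative spectral subspaces of the principal symbol of $\A$. A classical pseudodifferential operator of order $0$ is \emph{well posed} for $\B$ in the sense of Seeley (\cite{Se}) if it has closed range in every Sobolev space and its principal symbol $p$ maps $N_+$ bijectively onto the range of $p$, for every such $\xi$.

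\begin{lemma}\label{L:wp}
The projections $\tP_0$, $\tP_1$, $\PP_-$ and $\PP_+$ are well posed for $\B$.
\end{lemma}

\begin{proof}
A bounded projection has closed range. Let $p$ be the principal symbol of $\tP$. By Lemma \ref{L:R}, $1-2p$ exchanges $N_+$ and $N_-$. If $x\in N_+$ and $px=0$, then $x=(1-2p)x\in N_-$, so $x=0$. Moreover $pN_-=p(1-2p)N_+=pN_+$, so $pN_+$ is the whole range of $p$. The argument applies to even and odd forms separately, and so it covers $\PP_\pm$.
\end{proof}

\subsection{The complex and the spectrum}

Write $G(z)=(z-\B)^{-1}$, and let $\|\cdot\|_{k}$ be the Schatten norm of order $k$.

\begin{lemma}\label{L:spec}
(1) The space $C$ equals $\bigcap_l\Dom\B^l$. It is graded and invariant under $\nabla$ and $\Gamma$.

(2) The operator $\B$ is self-adjoint if $h$ is parallel. In general it has compact resolvent, and its spectrum lies in a strip $|\im z|\le c$. As $z\to\infty$ with $|\im z|\ge|\re z|$,
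\begin{equation}\label{E:res}
\|G(z)\|=O(|z|^{-1}),\qquad \|G(z)\|_{L^2\to H^1}=O(1),\qquad \|G(z)\|_{m+1}=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $M'=M\cup_Y((-\epsilon,0]\times Y)$. Extend each $L^2$-form $\omega$ on $M$ to the form $\omega'$ on $M'$ which is $R$-invariant on $(-\epsilon,\epsilon)\times Y$. Two $H^1$-forms on the two sides of $Y$ join to an $H^1$-form exactly when their boundary values agree. Here these values are $\omega|_Y$ and $S(\omega|_Y)$. Therefore
\begin{equation}\label{E:ext}
\omega\in\DD\iff\omega'\in H^1_{\mathrm{loc}}(M'),\qquad\text{and then}\quad \B\omega'=(\B\omega)'.
\end{equation}

(1) If $\omega\in\bigcap_l\Dom\B^l$, then $\B^l\omega'\in L^2$ for all $l$, so $\omega'$ is smooth by interior regularity. If $\omega'$ is smooth, then every $\B^l\omega'$ is smooth and $R$-invariant, so $\omega\in C\subset\bigcap_l\Dom\B^l$. Thus both spaces consist of the forms for which $\omega'$ is smooth. By Lemma \ref{L:R} this property is preserved by $\nabla$, by $\Gamma$ and by the projections onto degrees.

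(2) Let $U$ be the formally self-adjoint part of $\B$. Then $\B-U$ is a bundle endomorphism which vanishes wherever $h$ is parallel, in particular on $N$. The boundary term in Green's formula for $U$ is $-\langle\gamma(\omega|_Y),\phi|_Y\rangle$. It vanishes for $\omega,\phi\in\DD$, because $\gamma$ exchanges the two orthogonal eigenspaces of $S$. So $U$ is symmetric on $\DD$.

Let $\omega\in\Dom U^*$. For a test form $\phi$ on $(-\epsilon,\epsilon)\times Y$ we have $(\phi+R\phi)|_M\in\DD$, and so
\[
\langle\omega',U\phi\rangle_{M'}=\langle\omega,U(\phi+R\phi)\rangle_M
=\langle U^*\omega,\phi+R\phi\rangle_M=\langle(U^*\omega)',\phi\rangle_{M'}.
\]
The outer terms also agree for test forms in the interior of $M$. Hence $U\omega'\in L^2(M')$, and interior regularity and (\ref{E:ext}) give $\omega\in\DD$. Thus $U$ is self-adjoint on $\DD$. Its graph norm is equivalent to the $H^1$-norm by the open mapping theorem.

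With $c=\|\B-U\|$, the Neumann series gives $\|G(z)\|\le(|\im z|-c)^{-1}$ for $|\im z|>c$. The second bound in (\ref{E:res}) follows from $\B G=zG-1$. The third follows because the inclusion $H^1\to L^2$ has finite Schatten norm of order $m+1$.
\end{proof}

By (1), $G(z)$ maps $C$ bijectively onto itself. As $C$ is dense in $L^2$, it follows that $C=G(z)C$ is dense in $\DD$. It also follows that the resolvent of $\B^2$ commutes on $C$ with $\nabla$, with $\Gamma$ and with the projection $1_q$ onto $q$-forms. The same is then true of the Riesz projection $\Pi=\Pi_\lambda$ of $\B^2$ for the eigenvalues of modulus at most $\lambda$, where $\lambda\ge0$. Its range is a finite dimensional subcomplex of $C$.

\section{The zeta and eta functions}

In this section $\B$, $G$ and $\Pi$ are restricted to even forms. From now on all traces over $M$ and its models are taken on even forms.

\subsection{Localized zeta and eta functions}

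Call $\lambda$ \emph{admissible} if $\sqrt\lambda>2c$ and $\B$ has no eigenvalue of modulus $\sqrt\lambda$. When finitely many operators occur, we take $\lambda$ admissible for all of them. The eigenvalues of modulus greater than $\sqrt\lambda$ then lie in
\[
\Sigma=\{z\mid |z|^2>\lambda,\ |\im z|<|\re z|\}.
\]
For $\pm\re z>0$ define an even and an odd function, using principal powers, by
\[
e_s(z)=(\pm z)^{-s},\qquad o_s(z)=\pm(\pm z)^{-s}.
\]
Let $f$ be one of them, with $\re s>k+1$, and let $f_k$ be its $k$-fold primitive vanishing at infinity. We set
\begin{equation}\label{E:f}
f(\B)=\frac1{2\pi i}\int_{\partial\Sigma}f(z)G(z)\,dz=\frac{k!}{2\pi i}\int_{\partial\Sigma}f_k(z)G(z)^{k+1}\,dz .
\end{equation}
For $k\ge m$ the second integral converges in trace norm by (\ref{E:res}). For a smooth bundle endomorphism $a$ and large $\re s$ we define
\[
\zeta(a,s)=\Tr\big(a\,e_s(\B)\big),\qquad \eta(a,s)=\Tr\big(a\,o_s(\B)\big).
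\]

If a trace class operator $T$ commutes with the resolvent of $\B^2$, then $\Tr T$ is the sum of the traces of $T$ on the generalized eigenspaces of $\B^2$. This follows from Lidskii's theorem (\cite[Chapter 3]{Si}). Indeed, a generalized eigenspace of $T$ for a nonzero eigenvalue is finite dimensional and invariant under that resolvent, so it is spanned by generalized eigenforms of $\B^2$. In particular
\[
\zeta(1_q,s)=\sum_{|w|>\lambda}w^{-s/2},\qquad \eta(1,s)=\sum_{|\mu|^2>\lambda}o_s(\mu),
\]
where $w$ runs over the eigenvalues of $\B^2$ in the even degree $q$, and $\mu$ over those of $\B$. Eigenvalues are always counted with algebraic multiplicity. Up to finitely many terms these sums are the usual functions $\zeta_{\B^2_q}(s/2)$ and $\eta_{\B_{\even}}(s)$. Odd degrees reduce to even ones by $\Gamma$.

\subsection{A comparison lemma}

Consider two sets of data as in Subsection \ref{S:setup}, indexed by $1$ and $2$. Suppose that the oriented Riemannian manifolds and the flat bundles are identified over a common open set $O$. We assume either that $O$ misses the boundaries, or that $O$ is a collar $[0,\epsilon)\times Y$ on which both impose the same condition $\tP(\omega|_Y)=0$. The Hermitian metrics need not agree.

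\begin{lemma}\label{L:comp}
If $a$ has compact support in $O$, then $\zeta_1(a,s)-\zeta_2(a,s)$ and $\eta_1(a,s)-\eta_2(a,s)$ extend to entire functions. The first takes the value $\Tr(a\Pi_2)-\Tr(a\Pi_1)$ at $s=0$.
\end{lemma}

\begin{proof}
Fix $\psi_0\in C_c^\infty(O)$ equal to $1$ near the support of $a$. Given $k$, choose further such functions $\psi_1,\dots,\psi_k$ with $\psi_{i-1}=1$ near the support of $\psi_i$. In the collar case take functions of $u$ which equal $1$ near $u=0$. Then they respect the boundary condition. The commutators $b_i=[\B,\psi_i]$ are bounded, $b_{i-1}\psi_i=0$, and
\[
G_1\psi_0-\psi_0G_2=G_1b_0G_2,\qquad G_2\psi_i-\psi_iG_2=G_2b_iG_2 .
\]
Since $\psi_ia=a$, we get $b_{i-1}G_2a=b_{i-1}G_2b_iG_2a$, and hence
\[
K(z):=(G_1-\psi_0G_2)a=G_1b_0G_2b_1G_2\cdots b_kG_2\,a .
\]
Estimate $m+1$ of the resolvents in $\|\cdot\|_{m+1}$ and the others in operator norm. As $k$ is arbitrary, (\ref{E:res}) shows that $\|K(z)\|_1$ decreases faster than any power of $|z|$ in $|\im z|\ge|\re z|$. The two differences equal
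\[
\frac1{2\pi i}\int_{\partial\Sigma}f(z)\Tr K(z)\,dz,\qquad f=e_s\ \text{ or }\ f=o_s,
\]
so they are entire. For $f=e_0=1$, apply Cauchy's theorem in $\{|z|^2\ge\lambda,\ |\im z|\ge|\re z|\}$. It replaces $\partial\Sigma$ by the clockwise circle $|z|^2=\lambda$, and the result is $-\Tr((\Pi_1-\psi_0\Pi_2)a)$.
\end{proof}

\subsection{Regularity at $s=0$}\label{S:reg}

Let $\widehat M$ be the closed double of $M$. A hat will refer to the trivial line bundle on $\widehat M$. We quote the following facts about the self-adjoint Dirac operator $\widehat\B$. As $t\to0$, both
\[
\Tr\big(a\,e^{-t\widehat\B^2}\big)\qquad\text{and}\qquad\Tr\big(a\,\widehat\B e^{-t\widehat\B^2}\big)
\]
have asymptotic expansions in the powers $t^{k-m/2}$, $k=0,1,\dots$, locally uniformly in smooth families of metrics and endomorphisms (\cite[Chapter 2]{BGV}). If $a$ is a scalar function, the second expansion has no term $t^{-1/2}$ (\cite[Theorem 2.4]{BF}, \cite[Theorem 3.2]{BG}).

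Since $m$ is odd, the first expansion has no constant term. By the Mellin transform, $\widehat\zeta(a,s)$ and $\widehat\eta(a,s)$ are therefore meromorphic, with at most simple poles at integers, and $\widehat\zeta(a,0)=-\Tr(a\widehat\Pi)$. For scalar $a$ the function $\widehat\eta(a,s)$ is regular at $0$.

\begin{lemma}\label{L:int}
Let $a$ be an endomorphism of $\Lambda^{\even}T^*M$ supported in the interior of $M$. Then $\zeta(a,s)-n\widehat\zeta(a,s)$ and $\eta(a,s)-n\widehat\eta(a,s)$ are entire, and $\zeta(a,0)=-\Tr(a\Pi)$.
\end{lemma}

\begin{proof}
By a partition of unity we may suppose that $a$ is supported in a ball. There $(E,\nabla)$ is trivial, so Lemma \ref{L:comp} applies to $E$ and $\widehat M\times\mathbb C^n$.
\end{proof}

\begin{lemma}\label{L:reg}
The functions $\zeta(1_q,s)$ and $\eta(1,s)$ extend meromorphically to $\mathbb C$ and are regular at $s=0$.
\end{lemma}

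\begin{proof}
Choose $\chi(u)$ equal to $1$ near $0$, with $\chi(u)+\chi(\epsilon-u)=1$, and extend it by zero to $M$. Lemma \ref{L:int} disposes of $\zeta((1-\chi)1_q,s)$ and $\eta(1-\chi,s)$. For the remaining terms, Lemma \ref{L:comp} lets us replace $M$ by $Z=[0,\epsilon]\times Y$, with the condition $S\omega=\omega$ at both ends. On $Z$ the operator $\B$ is self-adjoint.

The involution $\sigma$ acts on all of $Z$. It preserves the domain, commutes with $\chi$ and anticommutes with $\B$. Hence $\eta_Z(\chi,s)=0$.

The flip $u\mapsto\epsilon-u$ commutes with $\B^2$ and exchanges $\chi$ and $1-\chi$. Hence $\zeta_Z(\chi1_q,s)=\frac12\zeta_Z(1_q,s)$. Let $\phi$ run over a joint eigenbasis of $\Delta_Y$ and $S$ on $V=\Omega^q(Y,E)\oplus\Omega^{q-1}(Y,E)$. The forms $\cos(\pi ku/\epsilon)\phi$ with $S\phi=\phi$, $k\ge0$, and $\sin(\pi ku/\epsilon)\phi$ with $S\phi=-\phi$, $k\ge1$, are an eigenbasis of $\B^2$ in degree $q$. So its heat trace is
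\[
\frac12\sum_{k\in\mathbb Z}e^{-t(\pi k/\epsilon)^2}\,\Tr_V e^{-t\Delta_Y}+\frac12\Tr_V\big(Se^{-t\Delta_Y}\big).
\]
The sum over $k$ is $\epsilon(\pi t)^{-1/2}+O(t^\infty)$. The heat traces of $\Delta_Y$ on coexact $p$-forms and on exact $(p+1)$-forms both equal $\sum_{i\le p}(-1)^{p-i}(\Tr e^{-t\Delta_{Y,i}}-\dim\HH^i)$. Thus the whole expression has an expansion in powers of $t$ without logarithms. By the Mellin transform $\zeta_Z(1_q,s)$ is meromorphic and regular at $0$.
\end{proof}

\section{The graded determinant of the odd signature operator}

\subsection{The graded determinant}

Put $T_+=\Gamma\nabla$ and $T_-=\nabla\Gamma$, so that $\B=T_++T_-$ and $T_+T_-=T_-T_+=0$. For any $\lambda\ge0$ the operator $\B$ is bijective on $(1-\Pi)C$. The projections $T_\pm\B^{-1}$ give
\[
(1-\Pi)C=C_+\oplus C_-,\qquad C_-=\ker\nabla\cap(1-\Pi)C,\qquad C_+=\Gamma C_- .
\]
On $C_\pm$ the operator $\B=T_\pm$ is bijective. Hence
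\begin{equation}\label{E:iso}
\nabla=\Gamma T_+:\ C_+^q\longrightarrow C_-^{q+1}
\end{equation}
is an isomorphism commuting with $\B^2$. In particular $(1-\Pi)C$ is acyclic, and the inclusion of $\Pi C$ identifies $H^\bullet(\Pi C)$ with $H^\bullet(C)$.

On even forms let $D=T_+-T_-$. Then $D=\pm\B$ on $C_\pm^{\even}$, and $D^2=\B^2$. Let $\tau=(-1)^p$ on $2p$-forms. Since $T_+$ and $T_-$ send degree $2p$ to degrees $2(r-1-p)$ and $2(r-p)$,
\begin{equation}\label{E:tau}
D=(-1)^{r-1}\tau\B\tau .
\end{equation}
So (\ref{E:res}) and (\ref{E:f}) apply to $D$ as well.

An angle $\theta\in(-\pi,0)$ is an \emph{Agmon angle} if some sector about the ray $\arg z=\theta$ contains no eigenvalue of $D$ on $C_\pm^{\even}$. By Lemma \ref{L:spec}, a sector $\theta_1\le\arg z\le\theta_2$ with $\theta_1,\theta_2\in(-\pi,0)$ contains only finitely many eigenvalues. Thus all $\theta$ outside a discrete set are Agmon angles. Write $\mu_\theta^{-s}$ for the power with $\theta\le\arg\mu<\theta+2\pi$. For an operator with eigenvalues $\mu$ put $\Det_\theta=\exp(-\frac{d}{ds}|_{s=0}\sum\mu_\theta^{-s})$, the sum being continued analytically.

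\begin{definition}
The graded determinant is
\[
\Det_{\gr,\theta}\big(\B^{(\lambda,\infty)}_{\even}\big)
=\frac{\Det_\theta(\B|C_+^{\even})}{\Det_\theta(-\B|C_-^{\even})}
=\frac{\Det_\theta(D|C_+^{\even})}{\Det_\theta(D|C_-^{\even})}.
\]
\end{definition}

For admissible $\lambda$, let $\zeta_\pm(s)$ and $\eta_\pm(s)$ be the sums of $e_s(\mu)$ and $o_s(\mu)$ over the eigenvalues of $D$ on $C_\pm^{\even}$. Put $\zeta_{\gr}=\zeta_+-\zeta_-$.

\begin{lemma}\label{L:det}
For every $\lambda\ge0$ both determinants are well defined and independent of $\theta\in(-\pi,0)$. For admissible $\lambda$,
\begin{equation}\label{E:det}
\Det_{\gr,\theta}\big(\B^{(\lambda,\infty)}_{\even}\big)=\exp\Big(-\zeta_{\gr}'(0)+\frac{\pi i}2\zeta_{\gr}(0)-\frac{\pi i}2\eta(1,0)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be admissible. By (\ref{E:iso}), $C^0_-=0$ and induction on the degree, $\zeta_\pm(s)$ are integer combinations of the $\zeta(1_q,s)$. Since $o_s$ is odd and (\ref{E:tau}) holds,
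\[
\eta_+(s)-\eta_-(s)=\eta(1,s),\qquad \eta_+(s)+\eta_-(s)=(-1)^{r-1}\eta(1,s).
\]
So all four functions are regular at $0$ by Lemma \ref{L:reg}. For $\theta=-\pi/2$ and $\mu\in\Sigma$,
\[
\mu_\theta^{-s}=\tfrac12(1+e^{-\pi is})\,e_s(\mu)+\tfrac12(1-e^{-\pi is})\,o_s(\mu).
\]
This proves existence and (\ref{E:det}) for this angle. A change of $\lambda$ adds or removes finitely many eigenvalues. A change of $\theta$ alters finitely many of their logarithms by $\pm2\pi i$, which does not affect the determinants.
\end{proof}

\subsection{The dependence on the metric}\label{S:var}

Let $g_v$ be a smooth family of metrics which is constant on $N$. Then $C$, $\DD$ and $\nabla$ do not depend on $v$, and neither do the topologies of $L^2$ and $H^1$. We restrict $v$ to a small interval, on which one $\lambda$ is admissible for all the operators concerned. A dot denotes $\partial_v$. Put $\alpha=\dot\Gamma\Gamma$. This is an endomorphism of $\Lambda^\bullet T^*M$ which preserves degrees, is supported in the interior, and anticommutes with $\Gamma$ because $\Gamma^2=1$.

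\begin{lemma}\label{L:large}
We have
\begin{align*}
\partial_v\log\Det_{\gr,\theta}\big(\B^{(\lambda,\infty)}_{\even}\big)&=-\Tr(\alpha\Pi)-\frac{\pi i}2\,\partial_v\eta(1,0),\\
\partial_v\eta(1,0)&=(-1)^r\,n\,\Res_{s=0}\widehat\eta(\alpha,s).
\end{align*}
\end{lemma}

\begin{proof}
From $\dot\Gamma=\alpha\Gamma=-\Gamma\alpha$ we get
\[
\dot\B=\alpha T_+-T_-\alpha,\qquad \dot D=\alpha T_++T_-\alpha .
\]
In this proof let $G=(z-D)^{-1}$, so that $\dot G=G\dot DG$. The operators $T_\pm$ commute with $G$ on $C^{\even}$, hence on $\DD^{\even}$. In a trace against powers of $G$ and $\B$ we can therefore move $T_-$ around, and replace $\dot\B$ by $\alpha D$ and $\dot D$ by $\alpha\B$. For $k=m+2$ this gives
\begin{equation}\label{E:key}
\partial_v\Tr(\B G^k)=\Tr(\dot\B G^k)+k\Tr(\dot D\B G^{k+1})=\Tr\big(\alpha(DG^k+kD^2G^{k+1})\big).
\end{equation}
To justify the cyclic permutations, pair each first order factor with one factor $G$, which makes it bounded. At least $m+1$ factors $G$ remain. So by (\ref{E:res}) all terms are bounded in trace norm for $z\in\partial\Sigma$, locally uniformly in $v$.

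Let $f=e_s$ or $o_s$ with $\re s$ large, and let $\varphi(z)=f(z)/z$, which is $o_{s+1}$ or $e_{s+1}$. Since $\B=\pm D$ on $C_\pm^{\even}$, the trace of $\B\varphi(D)$ is $\zeta_{\gr}(s)$ or $\eta(1,s)$, respectively. Multiply (\ref{E:key}) by $\frac{(k-1)!}{2\pi i}\varphi_{k-1}(z)$ and integrate over $\partial\Sigma$. By (\ref{E:f}) and $z\varphi+z^2\varphi'=zf'=-sf$,
\[
\partial_v\Tr\big(\B\varphi(D)\big)=\Tr\big(\alpha(D\varphi(D)+D^2\varphi'(D))\big)=-s\Tr\big(\alpha f(D)\big).
\]
As $\alpha$ commutes with $\tau$, (\ref{E:tau}) turns this into
\begin{equation}\label{E:var}
\partial_v\zeta_{\gr}(s)=-s\,\zeta(\alpha,s),\qquad \partial_v\eta(1,s)=(-1)^rs\,\eta(\alpha,s).
\end{equation}

By Lemma \ref{L:int} the right hand sides are holomorphic outside the nonzero integers. They are jointly continuous in $(v,s)$ there, since the estimates in Lemma \ref{L:comp} and the heat expansions on $\widehat M$ are locally uniform in $v$. After integration in $v$, the identities (\ref{E:var}) therefore continue to a neighborhood of $s=0$. Lemma \ref{L:int} now gives the second formula, together with $\partial_v\zeta_{\gr}(0)=0$ and $\partial_v\zeta_{\gr}'(0)=\Tr(\alpha\Pi)$. The first formula follows from (\ref{E:det}).
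\end{proof}

\section{The refined analytic torsion in the determinant line}

\subsection{The finite dimensional factor}

Let $F^0\to\dots\to F^m$ be a finite dimensional complex with an involution $\Gamma$ such that $\Gamma F^q=F^{m-q}$. Let $\Det F=\bigotimes_q(\Det F^q)^{(-1)^q}$. Choose nonzero $c_q\in\Det F^q$ for $q<r$, and put $c_q=\Gamma c_{m-q}$ for $q\ge r$. The refined torsion $\rho_F$ of \cite{BK2} is the image of
\begin{equation}\label{E:c}
(-1)^{\mathcal R}\,c_0\otimes c_1^{-1}\otimes\dots\otimes c_m^{-1},\qquad
\mathcal R=\frac12\sum_{q<r}\dim F^q\,\big(\dim F^q+(-1)^{r+q}\big),
\end{equation}
under the canonical isomorphism $\Det F\to\Det H^\bullet(F)$, with the signs of \cite[Section 2.4]{BK2}. That isomorphism is natural and does not involve $\Gamma$. Define $\B$, $\Pi_\lambda$ and $F_\pm$ for $F$ as we did for $C$. Then by \cite[Proposition 5.10]{BK2}, for every $\lambda\ge0$,
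\begin{equation}\label{E:BK}
\rho_F=\frac{\det(\B|F_+^{\even})}{\det(-\B|F_-^{\even})}\ \rho_{\Pi_\lambda F}.
\end{equation}
We write $\rho_{[0,\lambda]}\in\Det H^\bullet(C)$ for the refined torsion of $\Pi_\lambda C$.

\begin{lemma}\label{L:small}
In the situation of Subsection \ref{S:var}, $\ \partial_v\rho_{[0,\lambda]}=\Tr(\alpha\Pi)\,\rho_{[0,\lambda]}$.
\end{lemma}

\begin{proof}
We differentiate at a given value of the parameter, say $v=0$. Put $\Pi=\Pi(0)$ and $F=\Pi C$. For small $v$ the map $\Pi(v):F\to\Pi(v)C$ is an isomorphism of complexes. It induces the identity of $H^\bullet(C)$, because $(1-\Pi(v))C$ is acyclic. So $\rho_{[0,\lambda]}(v)$ is the refined torsion of the fixed complex $F$ with the involution $J(v)$ determined by $\Pi(v)J(v)=\Gamma(v)\Pi(v)$ on $F$.

Differentiate this relation and apply $\Pi$. Since $\Pi\dot\Pi\Pi=0$, we get $\dot J=\Pi\dot\Gamma$, and so $\dot JJ=\Pi\alpha$ on $F$. Let $t_q$ be the trace of this operator on $F^q$. By (\ref{E:c}) the logarithmic derivative of $\rho_{[0,\lambda]}$ is $\sum_{q\ge r}(-1)^qt_q$. As $\dot JJ$ anticommutes with $J$, we have $t_q=-t_{m-q}$. Hence the sum equals $\sum_{q\ \even}t_q=\Tr(\alpha\Pi)$.
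\end{proof}

\subsection{The invariance of the refined analytic torsion}

Apply the constructions of Section 2 also to the trivial line bundle on $M$, with the same $j$ and a fixed graded Lagrangian subspace. Let $\B^{\triv}$ be the resulting self-adjoint operator. Let $\eta_{\triv}(s)=\sum\operatorname{sign}(\mu)|\mu|^{-s}$, summed over its nonzero eigenvalues on even forms.

\begin{definition}[\cite{HL}]
The refined analytic torsion for the condition $\tP_j$ is
\[
\rho_{\an}(g,\nabla)=\Det_{\gr,\theta}\big(\B_{\even}^{(\lambda,\infty)}\big)\cdot\rho_{[0,\lambda]}\cdot e^{\frac{\pi i}{2}\,n\,\eta_{\triv}(0)}\ \in\ \Det H^\bullet(C).
\]
\end{definition}

\begin{theorem}\label{T:main}
Let $M$ be a compact oriented manifold of odd dimension, with a metric $g$ which is a product near the boundary $Y$. Let $(E,\nabla)$ be a flat bundle satisfying Assumption A. Fix $j\in\{0,1\}$ and graded Lagrangian subspaces for $E$ and for the trivial line bundle. Then $\rho_{\an}(g,\nabla)$ is well defined and is independent of $\lambda\ge0$ and of the Agmon angle $\theta\in(-\pi,0)$. It is unchanged when $g$ is replaced by any metric which agrees with $g$ near $Y$.
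\end{theorem}

\begin{proof}
Lemmas \ref{L:reg} and \ref{L:det} give existence and independence of $\theta$. Independence of $\lambda$ follows from (\ref{E:BK}) applied to $F=\Pi_{\lambda'}C$ with $\lambda'>\lambda$.

Join the two metrics by a line segment $g_v$, and shrink $N$ so that $g_v$ is constant on it. It suffices to show that $\rho_{\an}$ is locally constant in $v$, so we may choose $\lambda$ as in Subsection \ref{S:var}. The terms $\Tr(\alpha\Pi)$ in Lemmas \ref{L:large} and \ref{L:small} cancel. Hence
\[
\Det_{\gr,\theta}\big(\B_{\even}^{(\lambda,\infty)}\big)\cdot\rho_{[0,\lambda]}\cdot e^{\frac{\pi i}2\eta(1,0)}
\]
is locally constant. The second formula of Lemma \ref{L:large}, applied to $E$ and to the trivial line bundle, shows that $\eta(1,0)-n\,\eta^{\triv}(1,0)$ is locally constant.

It remains to treat $\eta_{\triv}(0)-\eta^{\triv}(1,0)$. This is the number of positive minus the number of negative eigenvalues of $\B^{\triv}_{\even}$ in $(-\sqrt\lambda,\sqrt\lambda)$. These eigenvalues vary continuously, so it is enough that the kernel has constant dimension. By self-adjointness $\ker\B^{\triv}=\Pi_0C^{\triv}$, a graded subcomplex with the cohomology of $C^{\triv}$. For a homogeneous $\omega$ in it, $\Gamma\nabla\omega$ and $\nabla\Gamma\omega$ have different degrees and sum zero, so $\nabla\omega=0$. Thus $\ker\B^{\triv}_{\even}\cong H^{\even}(C^{\triv})$, which does not depend on $v$.
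\end{proof}

If $\B$ is invertible, then $C$ is acyclic. With $\lambda=0$ the torsion is the complex number of \cite[Definition 4.10]{HL}, and we recover Theorem 4.11 of that paper.

\subsection{The choice of the Lagrangian subspace}\label{S:K}

This subsection relates our hypothesis on $\K$ to the choice made in \cite{HL}. It was not used above.

Graded Lagrangian subspaces always exist. By the index theorem the signature operator of $Y$ twisted by $E|_Y$ has index $n\operatorname{sign}(Y)=0$. So the two eigenspaces of $\gamma$ in $\HH^{r-1}$ have the same dimension. Take the graph of an isometry between them, and add $\bigoplus_{p<r-1}\HH^p$.

Let $\tn$ be the mean of $\nabla$ and its $h$-dual connection, and let $\iota:Y\to M$ be the inclusion. In \cite{HL} the subspace used is the space $\K_{HL}$ of harmonic parts of $\iota^*\phi$, where $\tn\phi=\tn\Gamma\phi=0$. Let $\K'\supset\K_{HL}$ be defined by the equation $\tn\phi=0$ alone. It is graded and does not involve $g$ in the interior. Since $\tn$ preserves $h$, Stokes' theorem gives $\K'\perp\gamma\K'$, so $\dim\K'\le\frac12\dim\HH$. Hence, whenever $\K_{HL}$ is Lagrangian, it equals the fixed space $\K'$, and Theorem \ref{T:main} applies to it. If $h$ is parallel, and in particular for the trivial line bundle, $\K_{HL}$ is the image of $H^\bullet(M,E)\to H^\bullet(Y,E)$ by Hodge theory. It is then Lagrangian by Poincar\'e--Lefschetz duality.

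Lemma 2.6 of \cite{HL} asserts that $\K_{HL}$ is Lagrangian for an arbitrary extension $h$. This can fail when $\tn$ is not flat. Let $M$ be the $5$-ball, $E=M\times\mathbb C^4$ and $\nabla=d$. Let $h=1+\sum_{i=1}^5x_iA_i$ near the center, where the $A_i$ are anticommuting Hermitian involutions. The curvature of $\tn$ at the center is $-\frac12\sum_{i<k}A_iA_k\,dx_i\wedge dx_k$. Exterior multiplication by it is injective on $0$-forms. It is also injective on $1$-forms, since it kills $\sum\psi_i\,dx_i$ only if $A_i\psi_i+A_k\psi_k+A_l\psi_l=0$ for all distinct $i,k,l$. So a solution $\phi$ of degree $0$ or $4$ vanishes near the center (in degree $4$ consider $\Gamma\phi$). It vanishes everywhere by unique continuation for Dirac operators (\cite[Chapter 8]{BW}). Thus $\K_{HL}=0$, while $\dim\HH=8$, and the two projections of \cite{HL} are not complementary. For this reason we have taken the Lagrangian subspace as part of the data.

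\end{document}
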